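# Perfect Consistent Range-Hashing in Worst-Case Constant Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consistent range-hash assigns keys to buckets $0,\dots,n-1$ so that, when a bucket is added, keys move only to the new bucket. FlipHash and related integer algorithms take constant expected time, but in the worst case they trade time against balance. We remove this trade-off. For every $U$ we construct a consistent range-hash of $\{0,\dots,U-1\}$ in which, for every $n$, every bucket receives exactly $\lfloor U/n\rfloor$ or $\lceil U/n\rceil$ keys. It is deterministic, uses $O(1)$ words of memory, and takes $O(1)$ integer operations in the worst case. It also gives each key a slot within its bucket. The slots have no gaps, and a key keeps its slot as long as it keeps its bucket.

## 1. Introduction

Write $[n]=\{0,\dots,n-1\}$. A sequence of maps $f_n:X\to[n]$ is *monotone* if $f_{n+1}(x)\in\{f_n(x),n\}$ for all $x$ and $n$. It is *$\delta$-regular* if, for a random key $x$, each value of $f_n(x)$ has probability between $(1-\delta)/n$ and $(1+\delta)/n$.

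### Previous results

The main theorem of Masson and Lee [10] assumes that a random key supplies $q$-bit hash values that are *$(\epsilon,k)$-wise independent*. This means that any $k$ of them take any given values with probability $(1\pm\epsilon)2^{-kq}$. For $k\ge3$ and $n\le2^q$, their algorithm FlipHash is monotone and $O(\epsilon+2^{-k})$-regular. It takes $O(1)$ time on average and $O(k)$ time in the worst case. The term $2^{-k}$ comes from truncating a rejection loop.

The other relevant results are these.

- JumpHash, by Lamping and Veach [7], takes $O(\log n)$ expected time.
- PowerCH, by Leu [8], and JumpBackHash, by Ertl [3], take $O(1)$ expected time. JumpBackHash uses only integers. It is exactly uniform given an unbounded stream of random bits, and it too has a rejection loop.
- BinomialHash, by Coluzzi, Brocco, Antonucci and Leidi [2], leaves less than a $2^{-\omega}$ fraction of the keys unbalanced after $\omega$ iterations.
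- Ioffe's consistent weighted sampling [6] gives a monotone, uniform scheme with $O(1)$ operations in the worst case, as Ertl [3] observes. This guarantee assumes continuous random variables and exact real logarithms and exponentials.
- Round-hashing, by Grossi and Versari [5], takes $O(1)$ worst-case time on integers. It is not monotone, and its loads can differ by a factor $1+1/s_0$, where $s_0$ is a parameter.
- The cut-and-paste strategy of Brinkmann, Salzwedel and Scheideler [1] balances a continuum of keys exactly and follows a key through $O(\log n)$ moves. The RAID layout FastScale [13] also finds an address by following the history of resizings.
- Schemes based on permutations or the factorial number system [11, 12] are exactly balanced, but need key spaces of size about $n!$.

### New results

We use the word RAM with comparisons, bitwise operations, shifts, addition, subtraction, multiplication and integer division. The highest and lowest set bits of a word can be found in $O(1)$ time [4]. All integers in the main construction are $O(U)$, so words of $\log_2U+O(1)$ bits suffice.

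**Theorem 1.** For every integer $U\ge1$ there are injective maps
$$\Pi_n=(f_n,\mathrm{slot}_n):[U]\to[n]\times\mathbb N\qquad(n\ge1)$$
with the following properties.

1. **Perfect balance.** Each bucket $a\in[n]$ receives $\lfloor U/n\rfloor$ or $\lceil U/n\rceil$ keys. They occupy consecutive slots starting at $0$.
2. **Stability.** If $f_{n+1}(x)\ne n$, then $\Pi_{n+1}(x)=\Pi_n(x)$. In particular, $(f_n)$ is monotone.
3. **Constant time.** A single deterministic algorithm computes $\Pi_n(x)$ in $O(1)$ worst-case time and space. Its inputs are $x$, $n$, $U$ and the largest integer $W$ with $W(W-1)\le U$.

No map from $[U]$ to $[n]$ is better balanced, monotone or not. Thus monotonicity is compatible with both the exact balance and the asymptotic cost of $x\bmod n$.

It is easy to see that maps with properties 1 and 2 exist. The contribution is property 3. To my knowledge, no earlier monotone scheme attains perfect balance for all $n$ in constant time and space, even with time averaged over the keys.

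In the setting of FlipHash, we obtain the following.

**Corollary 2.** Fix $k\ge1$. From $(\epsilon,k)$-wise independent $q$-bit hash values one obtains a monotone range-hash with $k$ hash evaluations and $O(1)$ further operations in the worst case. With $n$ buckets, each bucket probability has relative error at most $\epsilon+2n\,2^{-kq}$.

*Proof.* Concatenate $k$ hash values and apply Theorem 1 with $U=2^{kq}$. Each bucket corresponds to $U/n\pm1$ values, each of probability $(1\pm\epsilon)/U$. The relative error is at most $\epsilon+(1+\epsilon)n/U$, and $\epsilon<1$. ∎

For example, two hash values give $(\epsilon+2^{1-q})$-regularity for all $n\le2^q$. To match this, the FlipHash theorem needs $\Theta(q)$-wise independence and $\Theta(q)$ worst-case time.

### Outline

A transposition argument reduces the problem to $n\lesssim\sqrt U$. We then start with about $\sqrt U$ buckets and remove them one at a time. Each halving of $n$, called a *phase*, needs at most two moves per key. This already gives $O(\log U)$ time.

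For constant time we must skip phases. As in [3, 8, 10], we use a closed formula for the bucket when $n$ is a power of two. The difficulty is to obey this formula while keeping exact balance at all intermediate sizes.

In each phase we route most keys in agreement with the formula. A small reserved set absorbs all rounding errors, in the spirit of the absorption method in combinatorics. The reserved keys are then *renamed* so that the formula holds again. The reserved sets of different phases are disjoint. Hence each key is renamed at most once, and a query has to simulate only $O(1)$ phases.

## 2. Removing buckets

From now on, "time $n$" is the moment when there are $n$ buckets, and time runs downward.

A *table* on the times $N\le n\le M$ is a nonnegative integer function $D(a,n)$, defined for $a\in[n]$, with two properties. The sum $\sum_aD(a,n)$ does not depend on $n$, and
$$\partial D(a,b):=D(a,b)-D(a,b+1)\ge0\qquad(a<b,\ N\le b<M).$$
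The *cells* at time $n$ are the pairs $(a,j)$ with $a\in[n]$ and $0\le j<D(a,n)$. We call $a$ the bucket and $j$ the slot.

Suppose that every cell holds one key at time $b+1$. Removing bucket $b$ displaces $D(b,b+1)=\sum_{a<b}\partial D(a,b)$ keys. A *ticket*
$$\langle b\to a,\ c\rangle,\qquad 0\le c<\partial D(a,b),$$
sends its holder from bucket $b$ to the cell $(a,\,D(a,b+1)+c)$. Any bijection between the displaced keys and the tickets with source $b$ leaves one key in every cell at time $b$. No other key moves.

The *greedy rule* is a discrete, time-reversed form of cut-and-paste [1]. List the tickets with source $b$ by decreasing destination, breaking ties by increasing number $c$. Give the key in slot $j$ the $j$-th ticket, counting from $0$.

**Lemma 3.** Suppose a table $D$ can be evaluated in $O(1)$ time, and that for each $N\le b<M$:

- (i) one can compute in $O(1)$ time a partition of $[b]$ into $O(1)$ intervals on which $\partial D(\cdot,b)$ is constant;
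- (ii) $\sum_{N\le a<b}\partial D(a,b)\le D(b,M)$.

Then under the greedy rule each key uses at most two tickets between times $M$ and $N$. They can be computed in $O(1)$ time from its cell at time $M$.

*Proof.* By (i), the $j$-th ticket is found by scanning $O(1)$ intervals and dividing once.

Suppose a key moves from $b$ to a bucket $a\ge N$. Its new slot is at least $D(a,b+1)\ge D(a,M)$. By (ii) applied to $a$, at most $D(a,M)$ tickets with source $a$ have destination at least $N$, and these come first in the list. So the key's next ticket leads to a bucket below $N$. ∎

The table we want to realize is that of $x\bmod n$:
$$L(a,n)=\#\{x\in[U]:x\equiv a\!\!\pmod n\}=\lfloor U/n\rfloor+\mathbf 1[a<U\bmod n].$$

**Lemma 4.** $L$ is a table on the times $1\le n\le W$, and for $a<b<W$,
$$\left|\partial L(a,b)-\frac U{b(b+1)}\right|\le1.\tag{1}$$
It satisfies the hypotheses of Lemma 3 whenever $N<M\le\min(2N,W)$.

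*Proof.* Up to a constant, $\partial L(\cdot,b)$ is the difference of the indicators of two initial intervals. So it is constant on each of at most three intervals, which gives (i), and its values differ by at most one.

These values sum to $\ell=L(b,b+1)=\lfloor U/(b+1)\rfloor$. Hence each is $\lfloor\ell/b\rfloor$ or $\lceil\ell/b\rceil$. Since $\lfloor\ell/b\rfloor=\lfloor U/(b(b+1))\rfloor\ge1$, this proves nonnegativity and (1).

Each value is at least $\lfloor\ell/b\rfloor\ge\ell/(2b)$. Using $N/b+b/N\ge2$,
$$\sum_{N\le a<b}\partial L(a,b)\le\ell\Bigl(1-\frac N{2b}\Bigr)\le\frac{\ell b}{2N}\le\frac U{2N}\le\frac UM.$$
The left side is an integer, so it is at most $\lfloor U/M\rfloor\le L(b,M)$. This is (ii). ∎

The core of the paper is the next statement, proved in Sections 4–6.

**Proposition 5.** Let $M\in\{W-1,W\}$ be positive. Place each $x\in[U]$ in the cell $(x\bmod M,\lfloor x/M\rfloor)$ at time $M$. The tickets of $L$ can be assigned so that the cell $\Lambda^M_n(x)$ of key $x$ at any time $1\le n\le M$ is computable in $O(1)$ worst-case time.

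## 3. Proposition 5 implies Theorem 1

For $n\le W$, put $\Pi_n=\Lambda^W_n$. For $n>U$, put $\Pi_n=\Pi_U$. For $W\le n\le U$ we exchange the roles of buckets and slots.

Let $H=\lfloor U/W\rfloor\ge1$. Since $W(W-1)\le U<W(W+1)$, we have $H\in\{W-1,W\}$. Define a permutation $\tau$ of $[U]$ by
$$\tau(x)=\begin{cases}(x\bmod W)H+\lfloor x/W\rfloor&\text{if }x<HW,\\ x&\text{otherwise.}\end{cases}$$
Put
$$\Gamma_{H+1}(x)=(\lfloor x/W\rfloor,\ x\bmod W),\qquad\Gamma_h(x)=\Lambda^H_h(\tau(x))\quad(1\le h\le H).$$
Each $\Gamma_h$ is injective. For every $h\le H$, we have $\Gamma_h(x)=\Gamma_{h+1}(x)$ unless the first coordinate of $\Gamma_{h+1}(x)$ is $h$. For $h=H$ this holds by the choice of $\tau$.

For $W\le n\le U$, let $(r,t)$ be the last term of the sequence
$$\Gamma_{H+1}(x),\ \Gamma_H(x),\ \dots,\ \Gamma_1(x)$$
whose second coordinate is less than $n$. The first term qualifies, so such a term exists. Define $\Pi_n(x)=(t,r)$.

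**Stability.** If the last term with $t<n+1$ has $t\ne n$, then it is also the last term with $t<n$.

**Evaluation.** Let $h=\lfloor U/n\rfloor$, so $1\le h\le H$. We use two facts.

- Every value $(r,t)$ of $\Gamma_{h+1}$ has $t<n$. If $h=H$, then $t<W\le n$. Otherwise $t(h+1)<U<n(h+1)$.
- A key that changes cell between $\Gamma_{i+1}$ and $\Gamma_i$, where $i<h$, gets second coordinate at least $\lfloor U/(i+1)\rfloor\ge\lfloor U/h\rfloor\ge n$.

So the selected term is $\Gamma_h(x)$ if its second coordinate is less than $n$, and is $\Gamma_{h+1}(x)$ otherwise. This takes $O(1)$ time.

**Balance.** Since $L(r,h)\ge\lfloor U/h\rfloor\ge n$ for all $r<h$, the keys in the first case are mapped bijectively onto $[n]\times[h]$.

A key in the second case has $\Gamma_{h+1}(x)\ne\Gamma_h(x)$, so the first coordinate of $\Gamma_{h+1}(x)$ is $h$. These $U-nh$ keys therefore occupy slot $h$ in distinct buckets. This proves injectivity and perfect balance.

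Finally, for $n=W$ we have $h=H$, and both cases give $\Pi_W(x)=(x\bmod W,\lfloor x/W\rfloor)$. This equals $\Lambda^W_W(x)$, so the two ranges of $n$ fit together. ∎

## 4. Names

We now prove Proposition 5. Fix
$$\kappa=128,\qquad C=\kappa^2.$$
If $U<C$, then $M\le128$ and we simulate the greedy rule. Otherwise let $T$ be the power of two with
$$CT^2\le U<4CT^2.$$
Then $T\le M\le256T$.

From time $M$ to time $T$ we use the greedy rule. By Lemma 4 and at most eight applications of Lemma 3, a key's cell at any of these times is computable in $O(1)$ time.

The remaining removals are grouped into phases. For $N=T/2,T/4,\dots,1$, *phase $N$* leads from time $2N$ to time $N$.

### A formula for powers of two

For a power of two $N$ and an integer $y$, define $\pi_{N,y}:[N]\to[N]$ as follows. Put $\pi_{N,y}(0)=0$. Write any other $p$ as $(2p'+1)d$ with $d$ a power of two, and let $N'=N/(2d)$, so that $p'\in[N']$. Put
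$$\pi_{N,y}(p)=N'+((p'+y)\bmod N').$$
Indexing by the lowest set bit also appears in [5]. The shift by $y$ plays the role of the flip in [10].

**Lemma 6.**

- (a) $\pi_{N,y}$ is a permutation. It and its inverse are computable in $O(1)$ time.
- (b) For $p\in[N]$, we have $\pi_{2N,y}(2p)=\pi_{N,y}(p)$ and $\pi_{2N,y}(2p+1)=N+((p+y)\bmod N)$.
- (c) Let $p$ range over $[N]$ and $y$ over any $N$ consecutive integers. Then $\bigl(\pi_{N,y}(p),\,(p+y)\bmod N\bigr)$ takes each value in $[N]^2$ exactly once.

*Proof.* A nonzero value $a$ determines $N'$ as the largest power of two not exceeding $a$, and then $p'=(a-y)\bmod N'$. This proves (a). Part (b) is immediate from the definition.

For (c), we recover $(p,y)$ from its image $(a,a^*)$. If $a=0$, then $p=0$. Otherwise $a$ determines $N'$ and $d$, and
$$a^*-a\equiv p-p'=(2d-1)p'+d\pmod{N'}.$$
As $2d-1$ is odd, this determines $p'$, and hence $p$. In both cases $y\equiv a^*-p\pmod N$ determines $y$. ∎

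### The naming invariant

Write $U=TY+e$ with $0\le e<T$. Note that $Y\ge CT$. There are $U$ *names*, of two kinds.

- The *ordinary names* are the pairs $(u,y)\in[T]\times[Y]$. We call $y$ the *row* of the name.
- The *extra names* are the integers $z\in[e]$.

For a power of two $N\le T$, define
$$P_N(u,y)=\pi_{N,y}(\lfloor uN/T\rfloor),\qquad P_N(z)=z\bmod N.$$
By Lemma 6(a), $P_N$ sends exactly $T/N$ names of each row to each bucket.

A name $\nu$ is a *mover* in phase $N$ if $P_{2N}(\nu)\ge N$. Otherwise $P_N(\nu)=P_{2N}(\nu)$. By Lemma 6(b), $(u,y)$ is a mover exactly when the bit of $u$ of value $T/(2N)$ is set. An extra name $z$ is a mover exactly when its bit of value $N$ is set.

We maintain the following.

> **Invariant.** At each time $N=T,T/2,\dots,1$, the keys carry the names bijectively, and the key named $\nu$ is in bucket $P_N(\nu)$.

At time $T$, give the key in cell $(a,j)$ the ordinary name $(\pi_{T,j}^{-1}(a),j)$ if $j<Y$. If $j=Y$, then $a<e$, and we give it the extra name $a$. This establishes the invariant at time $T$.

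## 5. One phase

Fix a phase $N\le T/2$, and assume the invariant at time $2N$. We assign all tickets of this phase and restore the invariant at time $N$.

### 5.1 Reserved and regular keys

Put
$$g=\frac T{2N},\qquad\lambda=(C-1)N+(Y\bmod N),\qquad I_N=\{CN,\dots,CN+\lambda-1\}.$$
Since $\lambda<CN$ and $2CN\le Y$, the set $I_N$ lies in $[CN,2CN)$ and in $[Y]$. In particular, **the sets $I_N$ of different phases are disjoint.**

A key with an ordinary name is *reserved* in this phase if its row lies in $I_N$. Otherwise it is *regular*.

The regular rows form two intervals whose lengths are multiples of $N$. Split them into runs of $N$ consecutive rows. Row $y$ lies in run number
$$i(y)=\begin{cases}\lfloor y/N\rfloor&\text{if }y<CN,\\ \lfloor(y-\lambda)/N\rfloor&\text{if }y\ge CN+\lambda.\end{cases}$$

Let $K=g(Y-\lambda)/N$. Give a regular mover $(u,y)$ the coordinates
$$a=P_N(u,y),\qquad b=P_{2N}(u,y),\qquad k=g\,i(y)+(u\bmod g).$$
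For a mover, $u=(2p+1)g+(u\bmod g)$ with $p\in[N]$. By Lemma 6(b,c), the coordinates $(a,b,k)$ therefore identify the regular movers bijectively with
$$[N]\times\{N,\dots,2N-1\}\times[K].$$

There are $T(Y-\lambda)=2N^2K$ regular keys. Let $\Delta=U-2N^2K=T\lambda+e$ be the number of other keys. From the definitions and $T=2Ng$,
$$U<16CN^2g^2,\qquad Cg\le K<8Cg^2,\qquad(C-1)TN\le\Delta<CTN.\tag{2}$$

### 5.2 Routing the regular keys

Let
$$J=\min(N,\kappa g),\qquad s=N/J.$$
Both are powers of two. Divide the buckets $N,\dots,2N-1$ into groups of $s$ consecutive buckets. Bucket $b$ lies in group $B=\lfloor b/s\rfloor$, where $J\le B<2J$. Define
$$v_B=\lfloor2JK/B\rfloor\quad(J\le B\le2J),\qquad m_B=v_B-v_{B+1}\quad(J\le B<2J).$$
Thus $v_{2J}=K$. Since $J(B-J)\le B^2/4$ and $J\le\kappa g\le K/2$,
$$(B-J)m_B\le(B-J)\Bigl(\frac{2JK}{B^2}+1\Bigr)\le\frac K2+J\le K.\tag{3}$$

Route the regular mover $(a,b,k)$, with $B=\lfloor b/s\rfloor$, as follows.

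- **Direct route.** If $k\ge(B-J)m_B$, it uses the ticket $\langle b\to a,\ k-(B-J)m_B\rangle$.
- **Detour.** Otherwise write $k=(A-J)m_B+c$ with $J\le A<B$ and $0\le c<m_B$. Put $Z=As+((a+b)\bmod s)$. The key uses the two tickets
$$\langle b\to Z,\ cJ+\lfloor a/s\rfloor\rangle,\qquad\langle Z\to a,\ v_{B+1}+c-(A-J)m_A\rangle.$$

Either way the key ends in bucket $a$, as the invariant requires. Lemma 8 will show that these ticket numbers are small enough to exist. First we determine exactly which numbers are used.

**Lemma 7.** Let $N\le b<2N$, $a<b$ and $B=\lfloor b/s\rfloor$. The regular keys use the tickets from $b$ to $a$ numbered $0,\dots,\rho(a,b)-1$, each exactly once, and no others, where
$$\rho(a,b)=\begin{cases}v_{B+1}-(B-J)m_B&\text{if }a<N,\\ Jm_B&\text{if }N\le a<sB,\\ 0&\text{if }sB\le a<b.\end{cases}$$

*Proof.* Consider tickets from $b$ to a bucket $Z\ge N$ in group $A$. These are first steps of detours, so none is used unless $A<B$. If $A<B$, the users are the keys $(a,b,(A-J)m_B+c)$ with $a\equiv Z-b\pmod s$ and $c\in[m_B]$. The pair $(c,\lfloor a/s\rfloor)$ ranges bijectively over $[m_B]\times[J]$. So the ticket numbers range bijectively over $[Jm_B]$.

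Now consider tickets from a bucket $Z$ in group $A$ to a bucket $a<N$. Add $(A-J)m_A$ to all their numbers. By (3), the direct routes then contribute the integers in $[(A-J)m_A,\,K)$.

For each $B$ with $A<B<2J$, exactly one $b$ in group $B$ satisfies $a+b\equiv Z\pmod s$. Its detours through $Z$ to $a$ contribute the integers in $[v_{B+1},v_B)$. These intervals tile $[K,v_{A+1})$. In total, each integer in $[(A-J)m_A,\,v_{A+1})$ occurs exactly once. ∎

Let $R(a,n)$ be the number of regular keys that these routes place in bucket $a$ at time $n$. At time $2N$ each bucket has $(Y-\lambda)g=NK$ of them, so
$$R(a,n)=NK+\sum_{b=n}^{2N-1}\rho(a,b).$$
This is computable in $O(1)$ time. The summand depends on $b$ only through its group, and there is at most one incomplete group. The sum over complete groups telescopes, because
$$Jm_B=Jv_B-Jv_{B+1},\qquad v_{B+1}-(B-J)m_B=(B+1-J)v_{B+1}-(B-J)v_B.$$

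### 5.3 Routing the extra keys

Extra keys follow linear hashing [9]. For $b\in[2N]$, let
$$e_b=\#\{z\in[e]:z\equiv b\!\!\pmod{2N}\}.$$
Then $e_b\le g$. A mover $z$, with $b=z\bmod2N$, uses the ticket
$$\bigl\langle b\to b-N,\ \rho(b-N,b)+\lfloor z/(2N)\rfloor\bigr\rangle$$
and ends in bucket $P_N(z)$.

Thus the extra keys use the next $\eta(a,b):=e_b\,\mathbf 1[a=b-N]$ ticket numbers from $b$ to $a$. The number of extra keys in bucket $a$ at time $n$ is
$$E(a,n)=\begin{cases}e_a+e_{a+N}&\text{if }n\le a+N<2N,\\ e_a&\text{otherwise.}\end{cases}$$

### 5.4 The remainder

The reserved keys must supply the loads
$$D(a,n)=L(a,n)-R(a,n)-E(a,n)\qquad(N\le n\le2N).$$
The sum $\sum_aD(a,n)$ equals $T\lambda$ for every $n$. At times $2N$ and $N$, the regular keys are spread exactly evenly and the extra keys are placed by residue. Hence
$$D(a,2N)=\lambda g,\qquad D(a,N)=2\lambda g,\qquad\partial D=\partial L-\rho-\eta.\tag{4}$$

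**Lemma 8.** $D$ is a table on the times $N\le n\le2N$, and it satisfies the hypotheses of Lemma 3.

*Proof.* We have seen that $D$ is computable in $O(1)$ time. Each of $\partial L(\cdot,b)$, $\rho(\cdot,b)$ and $\eta(\cdot,b)$ is constant on $O(1)$ explicit intervals, which gives (i). It remains to prove $\partial D\ge0$ and (ii). Nonnegativity of $D$ then follows from (4).

Fix $b$ in group $B$, and put
$$\varphi=\frac1{b(b+1)},\qquad\theta=\frac{2J^2K}{B(B+1)}=\frac{2N^2K}{s^2B(B+1)}.$$

*An estimate for $a<sB$.* If the floors in the definition of $v_B$ are dropped, each of the first two expressions for $\rho$ in Lemma 7 becomes $\theta$. The floors change each of $v_{B+1}$ and $m_B$ by less than $1$. As $1+(B-J)\le J$, we get
$$|\rho(a,b)-\theta|\le J\le\kappa g.$$

If $s=1$, then $\theta=2N^2K\varphi$. If $s>1$, then $J=\kappa g$, and both $b(b+1)$ and $s^2B(B+1)$ lie between $s^2B^2$ and $s^2(B+1)^2$. In that case (2) gives
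$$|\theta-2N^2K\varphi|\le2J^2K\Bigl(\frac1{B^2}-\frac1{(B+1)^2}\Bigr)\le\frac{4K}J\le32\kappa g.$$
Combining these bounds with (1) and $0\le\eta\le g$,
$$|\partial D(a,b)-\Delta\varphi|\le1+33\kappa g+g\le34\kappa g\qquad(a<sB).\tag{5}$$

*Nonnegativity.* By (2),
$$\Delta\varphi\ge\frac{(C-1)TN}{4N^2}=\frac{(C-1)g}2>34\kappa g.$$
So $\partial D(a,b)\ge0$ for $a<sB$. For $sB\le a<b$ we have $\partial D(a,b)=\partial L(a,b)\ge0$.

*Condition (ii).* First consider the terms with $N\le a<sB$. Since $(b-N)/b^2\le1/(4N)$, inequalities (5) and (2) bound their sum by
$$\frac\Delta{4N}+34\kappa gN\le\Bigl(\frac C2+34\kappa\Bigr)gN.$$

Terms with $sB\le a<b$ exist only if $s>1$, and then there are fewer than $s=N/(\kappa g)$ of them. By (1) and (2), each is at most $U/N^2+1\le17Cg^2$. Their sum is at most $17\kappa gN$.

Altogether,
$$\sum_{N\le a<b}\partial D(a,b)\le\Bigl(\frac C2+51\kappa\Bigr)gN=14720\,gN\le(C-1)gN\le\lambda g=D(b,2N).$$
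This is (ii). ∎

### 5.5 Routing and renaming the reserved keys

Call the cells and tickets of $D$ *virtual*. At time $2N$, put the reserved key named $(u,y)$ in the virtual cell
$$\bigl(P_{2N}(u,y),\ g(y-CN)+(u\bmod g)\bigr).$$
By Lemma 6(a) and (4), this fills each virtual cell exactly once. Each key's virtual bucket is its real bucket.

Run the greedy rule on $D$. Whenever a key receives the virtual ticket $\langle b\to a,c\rangle$, give it the real ticket
$$\langle b\to a,\ \rho(a,b)+\eta(a,b)+c\rangle.$$
Since $\rho+\eta+\partial D=\partial L$ and $\partial D\ge0$, the three classes of keys together use **every real ticket of the phase exactly once**. Every key present in a bucket when it is removed receives exactly one ticket from that bucket. So this is a valid assignment for $L$.

It remains to restore the invariant. By (4), the reserved movers finish in exactly the virtual cells $(a,\lambda g+j)$ with $a\in[N]$ and $j\in[\lambda g]$. Rename the key in this cell $(u',y')$, where
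$$y'=CN+\lfloor j/g\rfloor,\qquad u'=\bigl(2\pi_{N,y'}^{-1}(a)+1\bigr)g+(j\bmod g).$$
This is a bijection from those cells to the names that have row in $I_N$ and are movers in phase $N$. It satisfies $P_N(u',y')=a$.

All other keys keep their names and are already in the required buckets. The invariant therefore holds at time $N$.

We record the properties of the phase that a query needs.

- **(A)** A key moves in phase $N$ if and only if its name at time $2N$ is a mover in that phase.
- **(B)** From that name one can compute in $O(1)$ time the key's tickets in the phase, of which there are at most two, and its name at time $N$. For reserved keys this follows from Lemmas 3 and 8.
- **(C)** A key is renamed in phase $N$ only if its name is a mover in that phase with row in $I_N$. The new name is again a mover in that phase with row in $I_N$.

## 6. Answering a query

Times $n\ge T$ were handled in Section 4. Given $x$ and $n<T$, let $N$ be the power of two with $N\le n<2N$.

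**Step 1: find the key's names.** Compute its cell and its name $\nu$ at time $T$.

If $\nu$ is ordinary, its row $y$ lies in $I_{N^*}$ for at most one phase $N^*$. The only candidate is the largest power of two not exceeding $y/C$. If this phase exists, $y\in I_{N^*}$, and $\nu$ is a mover in it, compute the new name $\nu'$ by (B).

By (C) and the disjointness of the sets $I_N$, no other renaming occurs. The key is named $\nu$ at the power-of-two times greater than $N^*$, and $\nu'$ from time $N^*$ on. In all other cases it is always named $\nu$. By (B), we can now compute its tickets in any given phase in $O(1)$ time.

**Step 2: find its cell at time $2N$.** Take the key's name at time $2N$. Find the smallest phase $N_1\ge2N$ in which this name is a mover. Being a mover is a single bit of the name, so this takes one mask and one search for a highest or lowest set bit.

We claim that $N_1$ is the most recent phase in which the key actually moved, and that the key has not moved since time $T$ if there is no such $N_1$. If the key has not yet been renamed, this is (A).

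Otherwise $N^*\ge2N$. The key moved in phase $N^*$, and $\nu'$ is a mover in that phase by (C), so $N_1\le N^*$. In all later phases the key carried $\nu'$, so (A) again gives the claim.

The key's cell at time $2N$ is therefore the destination of its last ticket in phase $N_1$. If there is no such phase, it is the key's cell at time $T$.

**Step 3: finish.** Compute the key's tickets in phase $N$. Apply, in order, those whose source is at least $n$. The result is $\Lambda^M_n(x)$.

Each step takes $O(1)$ time in the worst case. This proves Proposition 5, and with it Theorem 1. ∎

## 7. A short variant

The constants in Theorem 1 have not been optimized. If a very small imbalance is acceptable, the two-move idea alone gives a short replacement for FlipHash's loop.

In this section $T$ and $Q$ are arbitrary powers of two. A key supplies independent uniform values $u,y\in[T]$ and $v\in[Q]$. For $n=1$, return $0$. For $2\le n\le T$, let $N$ be the power of two with $N<n\le2N$, and proceed as follows.

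1. Let $b=P_{2N}(u,y)$. If $b<n$, return $b$.
2. Let $Z=N+\lfloor v\,b(b+1)/(2NQ)\rfloor$. If $Z<n$, return $Z$.
3. Return $P_N(u,y)$.

Apart from additions, comparisons, shifts, masks and bit scans, this uses only two multiplications.

**Proposition 9.** This scheme is monotone, and every bucket has probability within $1/(2Q)$ of $1/n$.

*Proof.* Fix the key and $N$. At $n=N$ the three steps would return $P_N(u,y)$, which agrees with the preceding range of $n$. As $n$ grows to $2N$, the output changes only to $Z$ at $n=Z+1$, or to $b$ at $n=b+1$. So the scheme is monotone.

Let $N\le a<n\le b$. Given $b$, the event $Z=a$ says that $v/Q$ lies in a half-open interval of length $2N/(b(b+1))$. This interval lies in $[0,1]$, because $2N(b-N)/b^2\le1/2$. Hence bucket $a$ has probability
$$\frac1{2N}+\sum_{b=n}^{2N-1}\frac1{2N}\Bigl(\frac{2N}{b(b+1)}\pm\frac1Q\Bigr)=\frac1n\pm\frac1{2Q}.$$
By Lemma 6, $P_N(u,y)$ is uniform given $b<N$, and also given any particular $b\ge N$. So the $N$ buckets below $N$ share the remaining probability equally. As $n-N\le N$, the same error bound holds for them. ∎

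## 8. Scope

Theorem 1 balances the whole universe $[U]$, such as a set of numbered data blocks or the range of a hash function. Hashing an arbitrary set of keys into $[U]$ still produces the usual sampling fluctuations. We make no independence claim about a key's buckets at widely separated values of $n$. The time bounds are asymptotic, and we do not claim a measured speedup over existing implementations.
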